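\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\title{Dilations and the integral equation\\ of the optimal investment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen and Salminen characterized the stopping region of the
multidimensional investment problem as the only solution of a nonlinear
integral equation. We give a short proof of their theorem. Differentiating
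the potential of any solution along rays yields a formula which shows at
once that this potential is the value function. The usual comparison of
the solution with the optimal set is not needed, nor is a sign condition
on the integrand. That the optimal set solves the equation follows from
bounded convergence, without smooth fit or the Riesz representation.
The same two arguments apply to the American put with finite horizon.
\end{abstract}

\section{Introduction}

Given a continuous strong Markov process $X$, a discount rate $r>0$ and
a bounded continuous reward $g\geq0$, consider the optimal stopping problem
\begin{equation}\label{OSP}\tag{*}
V(\x):=\sup_\tau\E_\x\big(\e^{-r\tau}g(X_\tau)\big).
\end{equation}
The supremum runs over all stopping times, and here and below a term
containing $\e^{-r\tau}$ is zero on $\{\tau=\infty\}$. To solve the
problem is to find the stopping region $S:=\{V=g\}$.

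In the optimal investment problem, which originates with McDonald and
Siegel \cite{DS}, $X$ is a $d$-dimensional geometric Brownian motion and
$g(\x)=(K-x_1-\dots-x_d)^+$. Christensen and Salminen
\cite[Theorems 3.3 and 3.5]{CS} showed that $V$ is the Green potential of
$f1_S$ for an explicit affine function $f$, and that the resulting
equation on $\partial S$ determines $S$. They obtain the representation
from duality, the Riesz decomposition, smooth fit and a mollification of
$V$. For other derivations of such representations, see Klimsiak and
Rozkosz \cite{KR}, Rozkosz \cite{Roz}, and Dammann and Ferrari \cite{DF}.

The uniqueness proofs known to us follow the scheme that Peskir
\cite{Peskir} introduced for the American put; see \cite{CS,DF} and, for
a concise general version, Christensen, Crocce, Mordecki and Salminen
\cite[Theorem 2.5]{CCMS}. If $A$ is a solution and $w$ is the potential
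of $f1_A$, one proves in turn that $w=g$ on $A$, that $w\leq V$, that
$S\subseteq A$ and that $A\subseteq S$. The two inclusions rest on the
representation of $V$, on the positivity of $f$ on $A$, and on arguments
showing that the suitably stopped process spends positive time in the
difference of the two sets.

We keep the first step of this scheme and then verify directly that $A$
is optimal. One differentiation gives
\begin{equation}\label{key-intro}
w(\x)-\x\cdot\nabla w(\x)=K\,\E_\x\big(\e^{-r\tau_A}\big),
\end{equation}
where $\tau_A$ is the entrance time of $A$, and integrating along rays
gives $w=V$ and $A=S$. None of the three ingredients just listed is used,
and neither is any theorem on optimal stopping. The representation of $V$
has a separate short proof. The result is slightly stronger than that of
\cite{CS}, since $A$ need not be convex. We do not treat the extension to
jump processes sketched in \cite[Section 3.8]{CS}.

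The ideas have the following antecedents. For the true value function,
\eqref{key-intro} says that the derivative with respect to the strike is
the expected discount factor at exercise. This is familiar from Whittle's
treatment of the Gittins index \cite{Whittle} and, for puts, from
El Karoui and Karatzas \cite{EKK}; see also Bank and F\"ollmer \cite{BF}.
Our point is that the identity holds for every solution of the integral
equation and forces its optimality. The use of radial derivatives to
prove uniqueness among star-shaped sets goes back to Novikov's work on
the inverse problem of potential theory \cite{Novikov}. In the proof of
the representation we use the classical approximation of an excessive
function by potentials \cite[Chapter II]{BG}, together with an elementary
form of a known bound on the compensator of a Snell envelope, for which
see Jacka and Norgilas \cite{JN}.

Section 2 contains the two properties of potentials that we need.
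Section 3 treats the investment problem and Section 4 the American put.
A routine proof is given in the appendix.

\section{Potentials of geometric Brownian motion}

\subsection{Setting and two properties of potentials}

Let $\R_+^d:=(0,\infty)^d$. Closures and boundaries are taken relative to
$\R_+^d$, and products and inequalities of vectors are componentwise.
Let $W^{(1)},\dots,W^{(d)}$ be the components of a Brownian motion with
unit variances and a non-singular correlation matrix, and put
\[
Z_t^{(i)}:=\exp\big(a_iW_t^{(i)}+(\mu_i-\tfrac12a_i^2)t\big),
\qquad a_i\neq0 .
\]
The symbols $\Pro_\x$ and $\E_\x$ indicate that $X_t=\x Z_t$. Thus all
starting points share one probability space and one filtration, the
augmented filtration of $W$. For a closed set $A$ let
$\tau_A:=\inf\{t\geq0:X_t\in A\}$. We write
\[
P_tu(\x):=\E_\x\big(\e^{-rt}u(X_t)\big),\qquad
G_ru(\x):=\int_0^\infty P_tu(\x)\,dt .
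\]
Since $X_t$ has a density for $t>0$, the potential $G_ru$ is the integral
of $u$ against the Green kernel, and it does not change if $u$ is altered
on a Lebesgue null set. The radial derivative is
\[
Dw(\x):=\frac{d}{d\theta}w(\theta\x)\Big|_{\theta=1}=\x\cdot\nabla w(\x).
\]

\begin{lemma}\label{lem:pot}
Let $u$ be a bounded Borel function and $w:=G_ru$.
\begin{enumerate}
\item[\rm(i)] For every stopping time $\tau$,
\begin{equation}\label{dynkin}
w(\x)=\E_\x\Big(\e^{-r\tau}w(X_\tau)+\int_0^\tau\e^{-rt}u(X_t)\,dt\Big).
\end{equation}
\item[\rm(ii)] The function $w$ is $C^1$, and $w$ and $Dw$ are bounded.
\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} Both facts are standard; proofs are in the appendix.

\subsection{Basic idea of the dilation argument}

If $w$ is a candidate for the value with strike $K$, then
$\lambda w(\x/\lambda)$ is the corresponding candidate with strike
$\lambda K$. Its derivative in $\lambda$ is $(w-Dw)(\x/\lambda)$. On the
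candidate stopping set $A$ the function $w-Dw$ equals $K$. Outside $A$ it
is $r$-harmonic, because dilations commute with the dynamics. This leads
to \eqref{key-intro}. The right-hand side of \eqref{key-intro} is
$r$-excessive and at most $K$. Integrating over the smaller strikes
therefore shows that $w$ is $r$-excessive, and integrating over the
larger strikes shows that $w$ dominates the reward.

\section{Optimal investment problem}

Fix $K>0$ and assume, as in \cite{CS}, that $\mu_i\leq r$ for all $i$. Put
\[
\ell(\x):=K-\sum_{i=1}^dx_i,\qquad g:=\ell^+,\qquad
f(\x):=rK-\sum_{i=1}^d(r-\mu_i)x_i .
\]
We study \eqref{OSP} with this reward. This is the investment problem
with the revenue taken as num\'eraire, the form in which the theorems of
\cite{CS} are stated; our $f$ is called $\hat\sigma$ there. By It\^o's
formula and optional sampling,
\begin{equation}\label{dynkin-l}
\ell(\x)=\E_\x\Big(\e^{-r\tau}\ell(X_\tau)+\int_0^\tau\e^{-rt}f(X_t)\,dt\Big)
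\quad\text{for bounded stopping times }\tau .
\end{equation}

\subsection{Preliminary results}

A set $A\subseteq\R_+^d$ is \emph{south-west connected} if $\y\in A$,
$\z\in\R_+^d$ and $\z\leq\y$ imply $\z\in A$.

\begin{lemma}\label{lem:sets}
If $A$ is south-west connected, then so is $\cl A$, and $\partial A$ is a
Lebesgue null set.
\end{lemma}

\begin{proof}
Let $\y\in\cl A$ and $z_i<y_i$ for all $i$. Some point of $A$ then exceeds
$\z$ strictly in every coordinate, so $\z\in\inte A$. The first claim
follows by taking limits. It also follows that a ray from the origin
meets $\partial A$ at most once, which gives the second claim in polar
coordinates.
\end{proof}

\begin{lemma}\label{lem:S}
The function $V$ is continuous, $0<V\leq K$, and $S=\{V=\ell\}$. The set
$S$ is closed, convex, south-west connected and contained in $\{\ell>0\}$.
\end{lemma}

\begin{proof}
We have $K\geq V\geq P_1g>0$, whence $S=\{V=\ell\}\subseteq\{\ell>0\}$.
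As $\E(\e^{-r\tau}Z^{(i)}_\tau)\leq1$, each of the functions
$\x\mapsto\E(\e^{-r\tau}g(\x Z_\tau))$ is convex and is $1$-Lipschitz in
every coordinate. The same holds for their supremum $V$. So $V-\ell$ is
continuous, convex and non-decreasing in every coordinate, and
$S=\{V-\ell\leq0\}$.
\end{proof}

\subsection{The value function as a potential}

In this subsection we use the basic theorem of optimal stopping
(\cite[Section 2]{PS}, \cite[Appendix D]{KS}): since $g$ and $V$ are
bounded and continuous, $\e^{-rt}V(X_t)$ is a supermartingale, and it is
a martingale when stopped at $\tau_S$.

\begin{thm}\label{thm:repr}
$V=G_r(f1_S)$ on $\R_+^d$.
\end{thm}

\begin{proof}
For $h>0$ let $f_h:=(V-P_hV)/h\geq0$. By the semigroup property and the
continuity of $V$,
\begin{equation}\label{approx}
G_rf_h=\frac1h\int_0^hP_tV\,dt\longrightarrow V\qquad(h\downarrow0).
\end{equation}
We use in turn the martingale property, the relations $V=\ell$ on $S$ and
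$V\geq\ell$, formula \eqref{dynkin-l}, and $f\leq rK$:
\begin{equation}\label{bound}
\begin{split}
hf_h(\x)
&=\E_\x\big(\e^{-r\tau_S}V(X_{\tau_S})-\e^{-rh}V(X_h)\,;\,\tau_S<h\big)\\
&\leq\E_\x\big(\e^{-r\tau_S}\ell(X_{\tau_S})-\e^{-rh}\ell(X_h)\,;\,\tau_S<h\big)\\
&=\E_\x\int_{\tau_S\wedge h}^h\e^{-rt}f(X_t)\,dt
\;\leq\;rKh\,\Pro_\x(\tau_S<h).
\end{split}
\end{equation}
Hence $0\leq f_h\leq rK$, and $f_h\to0$ outside the closed set $S$.

Let $\x\in\inte S$. The function $V-\ell$ vanishes near $\x$ and grows at
most linearly, so $0\leq(V-\ell)(\y)\leq C|\y-\x|^4$ for some $C$ and all
$\y$. Since $\E_\x|X_h-\x|^4=O(h^2)$,
\begin{equation}\label{interior}
f_h(\x)=\frac{\ell(\x)-P_h\ell(\x)}h-\frac{P_h(V-\ell)(\x)}h
\longrightarrow f(\x).
\end{equation}
Thus $f_h\to f1_S$ boundedly outside the null set $\partial S$, and the
claim follows from \eqref{approx}.
\end{proof}

Since $V>0$, and $V=g$ on $\partial S$, we obtain the integral equation.

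\begin{corollary}\label{cor:eq}
The set $A=S$ is nonempty and satisfies
\begin{equation}\label{eq}
g(\x)=G_r(f1_A)(\x)\qquad\text{for all }\x\in\partial A .
\end{equation}
\end{corollary}

\subsection{Uniqueness for the integral equation}

\begin{thm}\label{thm:unique}
Let $A\subseteq\{\ell\geq0\}$ be a nonempty south-west connected set
satisfying \eqref{eq}. Then $\cl A=S$. In particular, $A=S$ if $A$ is
closed.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sets} and the inclusion
$\partial(\cl A)\subseteq\partial A$, we may assume that $A$ is closed.
As $f1_A$ is bounded, Lemma \ref{lem:pot} applies to $w:=G_r(f1_A)$. Put
$\psi(\x):=\E_\x(\e^{-r\tau_A})$.

\smallskip\noindent
\emph{1. The potential on $A$.}
Started at $\x\in A$, the process stays in $A$ up to time
$\gamma:=\tau_{\partial A}$. Subtracting \eqref{dynkin-l} from
\eqref{dynkin} gives
\[
(w-\ell)(\x)=\E_\x\big(\e^{-r(\gamma\wedge n)}(w-\ell)(X_{\gamma\wedge n})\big)
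\longrightarrow0\qquad(n\to\infty),
\]
because $w-\ell$ is bounded on $A$ and vanishes on $\partial A$. So
$w=\ell$ on $A$. If $\x\in A$, then $\theta\x\in A$ for $0<\theta\leq1$,
and therefore $Dw(\x)=D\ell(\x)$. Hence
\begin{equation}\label{onA}
w=\ell=g\quad\text{and}\quad w-Dw=K\qquad\text{on }A .
\end{equation}

\smallskip\noindent
\emph{2. Differentiation along rays.}
Fix $\x\in\R_+^d$ and let $\tau:=\inf\{t\geq0:\x Z_t\in A\}$. For
$\theta\geq1$ the process $\theta\x Z$ also stays outside $A$ before
$\tau$, by south-west connectedness. So \eqref{dynkin} reads
\begin{equation}\label{dilate}
w(\theta\x)=\E\big(\e^{-r\tau}w(\theta\x Z_\tau)\big),\qquad\theta\geq1 .
\end{equation}
Here $\tau$ does not depend on $\theta$ and $Dw$ is bounded. We may thus
take the right derivative at $\theta=1$ under the expectation, which
gives $Dw(\x)=\E(\e^{-r\tau}Dw(\x Z_\tau))$. Since $\x Z_\tau\in A$ on
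$\{\tau<\infty\}$, \eqref{onA} and \eqref{dilate} yield
\begin{equation}\label{key}
w-Dw=K\psi\qquad\text{on }\R_+^d .
\end{equation}

\smallskip\noindent
\emph{3. Integration along rays.}
By \eqref{key}, the function $\lambda\mapsto\lambda w(\x/\lambda)$ has the
continuous derivative $K\psi(\x/\lambda)$. It tends to $0$ as
$\lambda\downarrow0$. For large $\lambda$ we have $\x/\lambda\in A$, so
that it equals $\ell(\x)+(\lambda-1)K$. Consequently,
\begin{equation}\label{two}
w(\x)=K\int_0^1\psi(\x/\lambda)\,d\lambda
=\ell(\x)+K\int_1^\infty\big(1-\psi(\x/\lambda)\big)\,d\lambda .
\end{equation}
Now $0\leq\psi\leq1$, and $\psi<1$ on the open complement of $A$. Thus
\eqref{two} shows that $w\geq g$ and $\{w=\ell\}=A$.

Let $\rho$ be any stopping time. The first visit to $A$ from time $\rho$
on comes no earlier than $\tau_A$, so the strong Markov property gives
$\E(\e^{-r\rho}\psi(\y Z_\rho))\leq\psi(\y)$ for every $\y$. Taking
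$\y=\x/\lambda$ and integrating over $\lambda\in(0,1)$, we get
\[
\E_\x\big(\e^{-r\rho}g(X_\rho)\big)\leq
\E_\x\big(\e^{-r\rho}w(X_\rho)\big)\leq w(\x).
\]
For $\rho=\tau_A$ equality holds throughout, by \eqref{onA} and
\eqref{dilate}. Hence $w=V$ and $A=\{V=\ell\}=S$.
\end{proof}

\begin{remark}
The closure cannot be omitted, since $\inte S$ also solves \eqref{eq}.
In \cite[Theorem 3.5]{CS} the candidate is tacitly closed, and the proof
there uses this.
\end{remark}

\begin{remark}
The positivity of $f$ on the candidate set is used in the last two steps
of the proof in \cite{CS}, and it is a hypothesis of
\cite[Theorem 2.5]{CCMS}. Since $f(\x)=r\ell(\x)+\sum_i\mu_ix_i$, it is
automatic on $\{\ell>0\}$ only when all $\mu_i\geq0$. The proof above
makes no use of the sign of $f$, so it covers negative drifts as well.
\end{remark}

\subsection{Illustration in case $d=1$}

Let $\mu_1=r$ and $\beta:=2r/a_1^2$, and let $A=(0,x^*]$ solve
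\eqref{eq}. Then $\psi(x)=(x^*/x)^\beta$ for $x\geq x^*$, and the first
formula in \eqref{two} becomes $w(x)=K(x^*/x)^\beta/(1+\beta)$. At
$x=x^*$ this equals $K-x^*$, which gives the classical threshold
$x^*=\beta K/(1+\beta)$.

\section{American put option}

The second case study of \cite{CS} can be handled in the same way. Let
$d=1$ and $\mu_1=r$, so that $f\equiv rK$, and fix $T<\infty$. Under
$\Pro_{s,x}$ let $X_t=xZ_t/Z_s$ for $t\geq s$, and put
\[
V(s,x):=\sup_{s\leq\tau\leq T}\E_{s,x}\big(\e^{-r(\tau-s)}g(X_\tau)\big).
\]
As in \cite{CS}, we take the shape of the stopping region from Jacka
\cite{Jacka}; see also \cite[Section 2.7]{KS}. The function $V$ is
continuous, and there is a continuous increasing $b:[0,T)\to(0,K)$ such
that, for $s<T$, $V(s,x)=g(x)$ if and only if $x\leq b(s)$. For
$s_0\in[0,T)$ and a continuous $c:[s_0,T)\to\R_+$ define
\[
w_c(s,x):=P_{T-s}g(x)
+rK\int_s^T\e^{-r(t-s)}\,\Pro_{s,x}\big(X_t\leq c(t)\big)\,dt,
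\qquad s_0\leq s\leq T .
\]
The next theorem is \cite[Theorem 4.1 (iv), (v)]{CS}. Part (i) is due to
Kim \cite{Kim}, Jacka \cite{Jacka}, and Carr, Jarrow and Myneni
\cite{CJM}, and part (ii) to Peskir \cite{Peskir}.

\begin{thm}
{\rm(i)} $V=w_b$. In particular, $c=b$ solves
\begin{equation}\label{eq-put}
K-c(s)=w_c(s,c(s)),\qquad s_0\leq s<T .
\end{equation}
{\rm(ii)} Every continuous solution $c:[s_0,T)\to\R_+$ of \eqref{eq-put}
agrees with $b$ on $[s_0,T)$.
\end{thm}

\begin{proof}
(i) For $t\leq T-h$ put
$f_h(t,\cdot):=\big(V(t,\cdot)-P_hV(t+h,\cdot)\big)/h$. The discounted
value process is again a supermartingale, and a martingale up to the
first time $\tau^*$ at which $V=g$. So \eqref{bound} gives
$0\leq f_h(t,y)\leq rK\,\Pro_{t,y}(\tau^*<t+h)$, and $f_h(t,y)\to0$ for
$y>b(t)$. As $b$ is increasing,
$0\leq V(t+h,z)-\ell(z)\leq z1_{\{z>b(t)\}}$. So \eqref{interior} gives
$f_h(t,y)\to rK$ for $y<b(t)$. Fix $(s,x)$ with $s<T$. The function
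$F(t):=P_{t-s}V(t,\cdot)(x)$ is continuous on $[s,T]$, and
\[
\int_s^{T-h}P_{t-s}f_h(t,\cdot)(x)\,dt
=\frac1h\int_s^{s+h}F(t)\,dt-\frac1h\int_{T-h}^TF(t)\,dt .
\]
As $h\downarrow0$, the right-hand side tends to $V(s,x)-P_{T-s}g(x)$. By
bounded convergence the left-hand side tends to the integral term of
$w_b(s,x)$.

(ii) Write $w:=w_c$. Since $w>0$ for $s<T$, \eqref{eq-put} forces $c<K$.
Set $c(T):=K$, so that $A:=\{(t,x):s_0\leq t\leq T,\ x\leq c(t)\}$ is
closed. For stopping times $\rho$ with values in $[s,T]$, the strong
Markov property gives
\begin{equation}\label{dynkin-put}
w(s,x)=\E_{s,x}\Big(\e^{-r(\rho-s)}w(\rho,X_\rho)
+rK\int_s^\rho\e^{-r(t-s)}1_A(t,X_t)\,dt\Big).
\end{equation}
For $s<T$ the function $w(s,\cdot)$ is $C^1$, and $w$ and
$Dw=x\,\partial w/\partial x$ are bounded uniformly in $s$. For the
integral term of $w$ this follows from \eqref{gauss} in the appendix. The
term $P_{T-s}g$ is smooth, and $|DP_{T-s}g|\leq K$ because $g$ is
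$K$-Lipschitz as a function of $\log x$. We now repeat the three steps of
Theorem \ref{thm:unique}.

1. For $(s,x)\in A$ with $s<T$, let
$\gamma:=\inf\{t\in[s,T):X_t=c(t)\}\wedge T$. Then
$w(\gamma,X_\gamma)=\ell(X_\gamma)$. This holds by \eqref{eq-put} if
$\gamma<T$, and because $X_T\leq K$ otherwise. Comparing
\eqref{dynkin-put} with \eqref{dynkin-l} at $\gamma$ gives $w=\ell$ on
$A$. Hence $w-Dw=K$ on $A\setminus\{(T,K)\}$.

2. Let $\tau:=\inf\{t\in[s,T]:X_t\leq c(t)\}$, with
$\inf\emptyset=\infty$, and $\psi(s,x):=\E_{s,x}(\e^{-r(\tau-s)})$. Let
$\theta\geq1$. On $\{\tau=\infty\}$ we have $X_T>K$ and so
$w(T,\theta X_T)=0$. Thus \eqref{dynkin-put}, applied to $\theta X$ and
$\tau\wedge T$, gives
\[
w(s,\theta x)=\E_{s,x}\big(\e^{-r(\tau-s)}w(\tau,\theta X_\tau)\big).
\]
If $s<T$, then $X_T\neq K$ almost surely, and differentiation at
$\theta=1$ yields $w-Dw=K\psi$.

3. It follows that \eqref{two} holds for $w(s,\cdot)$ and $\psi(s,\cdot)$
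when $s<T$. It also holds for $s=T$, where $w=g$ and $\psi=1_{(0,K]}$.
As before, we obtain $w\geq g$, $\{w=\ell\}=A$ and
\[
\E_{s,x}\big(\e^{-r(\rho-s)}g(X_\rho)\big)\leq
\E_{s,x}\big(\e^{-r(\rho-s)}w(\rho,X_\rho)\big)\leq w(s,x)
\]
for all stopping times $\rho$ with values in $[s,T]$, with equality for
$\rho=\tau\wedge T$. So $w=V$ and $A=\{V=\ell\}$ on
$[s_0,T]\times\R_+$, that is, $c=b$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
(i) In $w(\x)=\E_\x\int_0^\infty\e^{-rt}u(X_t)\,dt$, split the integral at
$\tau$. By the strong Markov property, the part after $\tau$ has
conditional expectation $\e^{-r\tau}w(X_\tau)$ given $\mathcal F_\tau$.

(ii) Clearly $|w|\leq\|u\|_\infty/r$. Let $q_t$ be the density of
$\log Z_t$. It is Gaussian, with covariance equal to $t$ times a fixed
non-singular matrix, so $\|\nabla q_t\|_{L^1}=Ct^{-1/2}$ by scaling. In
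the coordinates $\xi=\log\x$,
\[
P_tu(\e^\xi)=\e^{-rt}\int_{\R^d}u(\e^\eta)\,q_t(\eta-\xi)\,d\eta .
\]
Hence $P_tu$ is smooth and
\begin{equation}\label{gauss}
\Big|x_i\frac{\partial}{\partial x_i}P_tu(\x)\Big|
\leq C\|u\|_\infty\,\e^{-rt}\,t^{-1/2},\qquad i=1,\dots,d .
\end{equation}
This bound is integrable over $t\in(0,\infty)$, and the claim follows by
dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} P. Bank and H. F\"ollmer. American options, multi-armed
bandits, and optimal consumption plans: a unifying view. In
\emph{Paris--Princeton Lectures on Mathematical Finance 2002}, Lecture
Notes in Math. 1814, Springer, 2003, 1--42.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor. \emph{Markov Processes
and Potential Theory}. Academic Press, 1968.

\bibitem{CJM} P. Carr, R. Jarrow and R. Myneni. Alternative
characterizations of American put options. \emph{Math. Finance} 2 (1992),
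87--106.

\bibitem{CCMS} S. Christensen, F. Crocce, E. Mordecki and P. Salminen. On
optimal stopping of multidimensional diffusions. \emph{Stochastic
Process. Appl.} 129 (2019). Numbering as in arXiv:1611.00959.

\bibitem{CS} S. Christensen and P. Salminen. Riesz representation and
optimal stopping with two case studies. arXiv:1309.2469.

\bibitem{DF} F. Dammann and G. Ferrari. On an irreversible investment
problem with two-factor uncertainty. arXiv:2103.08258.

\bibitem{EKK} N. El Karoui and I. Karatzas. The optimal stopping problem
for a general American put-option. In \emph{Mathematical Finance}, IMA
Vol. Math. Appl. 65, Springer, 1995.

\bibitem{Jacka} S. D. Jacka. Optimal stopping and the American put.
\emph{Math. Finance} 1 (1991), 1--14.

\bibitem{JN} S. D. Jacka and D. Norgilas. On the compensator in the
Doob--Meyer decomposition of the Snell envelope. arXiv:1703.08413.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Methods of Mathematical
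Finance}. Springer, 1998.

\bibitem{Kim} I. J. Kim. The analytic valuation of American options.
\emph{Rev. Financial Stud.} 3 (1990), 547--572.

\bibitem{KR} T. Klimsiak and A. Rozkosz. The early exercise premium
representation for American options on multiply assets. arXiv:1306.2014.

\bibitem{DS} R. McDonald and D. Siegel. The value of waiting to invest.
\emph{Quart. J. Econ.} 101 (1986), 707--727.

\bibitem{Novikov} P. S. Novikov. Sur le probl\`eme inverse du potentiel.
\emph{Dokl. Akad. Nauk SSSR} 18 (1938), 165--168.

\bibitem{Peskir} G. Peskir. On the American option problem.
\emph{Math. Finance} 15 (2005), 169--181.

\bibitem{PS} G. Peskir and A. Shiryaev. \emph{Optimal Stopping and
Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{Roz} A. Rozkosz. On perpetual American options in a
multidimensional Black--Scholes model. arXiv:1901.00308.

\bibitem{Whittle} P. Whittle. Multi-armed bandits and the Gittins index.
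\emph{J. Roy. Statist. Soc. Ser. B} 42 (1980), 143--149.

\end{thebibliography}
\end{document}
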